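# The rank of Coxeter groups: a sharp threshold and a uniform bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a set with $n\ge2$ elements, and let
$$W=\langle S\mid s^2,\ (st)^{m_{st}}\ (s\ne t)\rangle$$
be a Coxeter group. We call the numbers $m_{st}\in\{2,3,\dots,\infty\}$ its *exponents*. The *rank* of $W$ is the least size of a generating set, whose elements need not be reflections.

### Previous results

Carette and Weidmann [CW] proved that $\operatorname{rank}W=n$ if all exponents are at least $6\cdot2^n$. To my knowledge this is still the best general result. Weidmann, iterating an observation of Kaufmann and Zieschang [KZ], constructed groups with all exponents at least $2^{n-2}$ and rank less than $n$; see [CW, §§1, 3].

The following results are also recorded in [CW, §1].

- The rank is $n$ if the exponents have a common prime divisor, by the method of Lustig and Moriah (see [KZ]).
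- The rank is known for $n=3$ (Klimenko and Sakuma [KS]) and for trees of dihedral groups (Weidmann).
- Work of Peterson and Thom [PT] gives $\operatorname{rank}W\ge n/2$ if $\sum_{\{s,t\}}1/m_{st}<1$.

### New results

We first determine the exact threshold.

**Theorem A.** *Let $n\ge4$. If all exponents are greater than $2^{n-2}$, then $\operatorname{rank}W=n$.*

By Weidmann's examples, this is optimal for every $n\ge4$. Our second theorem has a hypothesis that does not depend on $n$.

**Theorem B.** *Let $\nu\ge6$ be an integer. Suppose that each finite exponent has an odd divisor $\ge9$ or is greater than $2^{\nu+3}$. Then*
$$\operatorname{rank}W\ \ge\ n-\frac{n-1}{\nu+1}.$$

Taking $\nu\ge\max(6,n)$ gives the following.

**Corollary C.** *If each finite exponent has an odd divisor $\ge9$, then $\operatorname{rank}W=n$.*

Thus for odd exponents the bound $6\cdot2^n$ can be replaced by $9$. Theorem B also shows that, when all exponents are at least $\mu$, the largest proportion of generators that can be saved is asymptotic to $1/\log_2\mu$.

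**Corollary D.** *Let $r(n,\mu)$ be the least rank of a Coxeter group with $|S|=n$ and all exponents at least $\mu$. If $a=\lceil\log_2\mu\rceil\ge10$, then*
$$n-\Big\lfloor\frac{n-1}{a-3}\Big\rfloor\ \le\ r(n,\mu)\ \le\ n-\Big\lfloor\frac{n-1}{a+1}\Big\rfloor .$$

All these lower bounds also hold for the corresponding Artin groups, which surject onto $W$. I do not claim that the constant $9$ is optimal.

### Method

We use Stallings folds [St]. From [CW] we take the special paths (our segments of depth $0$) and the ideas of halving, collapsing and unfolding them.

There are two main new ingredients. First, we attach all necessary relators at the start and fold over a free product of groups of order two. This removes small cancellation theory and reduces the problem to counting. Second, we replace any sufficiently complicated part of the graph by the standard generators occurring in it. This keeps the graph sparse independently of $n$.

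The only outside result used in the proofs is Hall's marriage theorem.

## 2. Models

### Graphs

A *graph* is a finite undirected multigraph with edges labelled by elements of $S$. Some of its loops are designated *mirrors*, and all other edges are *ordinary*. These are the two *kinds* of edge. The *degree* of a vertex is the number of incident edges, with a loop counted once.

A *map* of graphs sends vertices to vertices and edges to edges, preserves labels and incidence, and sends mirrors to mirrors. It may send an ordinary edge to a mirror.

Every walk has a label in $F=\langle S\mid s^2\ (s\in S)\rangle$. A graph is *full* if it is connected and the closed walks at one (hence any) vertex represent all of $F$. A connected graph receiving a map from a full graph is full. A full graph has first Betti number at least $n$, because $F$ surjects onto $(\mathbb Z/2)^n$.

Suppose two distinct edges have the same label and have endpoints $w,x$ and $w,x'$, where these vertices may coincide. A *fold* identifies the two edges and identifies $x$ with $x'$. The resulting edge is a mirror if either of the two was.

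A full graph admitting no fold has just one vertex. Indeed, two consecutive steps of a walk with equal labels can then be cancelled. So every $s\in S$ labels a loop at the base vertex, and there can be no other edge at that vertex.

### Cells and complexes

Let $m=m_{st}<\infty$. There are two sorts of *cell of type* $\{s,t\}$.

- A *cycle* is a circuit of $2m$ ordinary edges, labelled alternately $s$ and $t$.
- A *segment of depth* $j\ge0$, defined when $2^j\mid m$, is an alternately labelled path of ordinary edges with $m/2^j$ vertices, together with a mirror at each end. The mirrors are labelled so that every vertex meets one $s$-edge and one $t$-edge.

The *size* of a cell is its number of vertices. The two mirrors of a segment have the same label exactly when its size is even.

A *complex* $X$ is a graph with a finite family of maps from cells into it. Unions and intersections of cells refer to their images. Let $\|X\|$ be the sum of the sizes of the cells.

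Write $V,E,H$ for the numbers of vertices, edges (including mirrors) and mirrors. Write $c,p$ for the numbers of cycles and segments, and $\lambda$ for the number of labels that occur. Put
$$\delta=E-V+1-c-p,\qquad \beta=E-H-V+1-c,$$
$$\tau=\beta+\sum_{\text{segments}}\text{depth}+\min(H,1).$$
A cycle by itself has $(\delta,\tau)=(0,0)$, and a segment of depth $j$ has $(\delta,\tau)=(1,j+1)$.

A fold increases neither $\delta$ nor $\tau$: it removes one edge, and if it removes a vertex then it removes an ordinary edge.

### Independence

A *pivot* of a cell $C$ is an edge of $X$ that is the image of exactly one edge of $C$ and is of the same kind as that edge.

A family of cells is *independent over* a subgraph $Y$ if it can be ordered so that each member has a pivot outside $Y$ and outside all earlier members. Equivalently, every nonempty subfamily has a member with a pivot outside $Y$ and outside its other members. *Independent* means independent over $\emptyset$.

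A *model* is a full complex whose cells are independent.

**Lemma 1.** *If $W$ is generated by $k$ elements, there is a model with $\delta=\tau=k$. A model without cells has $\delta\ge n$ and $\tau\ge1$.*

*Proof.* The group $F$ is generated by lifts of the $k$ elements together with finitely many conjugates $w(st)^{m_{st}}w^{-1}$. Take a wedge of $k$ circuits reading the lifts. For each conjugate, attach at the base vertex a path reading $w$ with a cycle cell at its end. Use no mirrors. This is the required model.

If there are no cells, $\delta$ is the first Betti number, so $\delta\ge n$. Also $\beta\ge0$, and either $H\ge1$ or $\beta=\delta$. ∎

A *subcomplex* $Y$ is a subgraph together with some of the cells it contains. We regard a family of cells as a subcomplex whose graph is their union. A subcomplex of a model is *initial* if the remaining cells are independent over it. The following facts are immediate.

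- The family of all cells is initial.
- If a member of an initial family has a pivot outside the other members, then removing it leaves an initial family.
- Each connected component of an initial family is initial.

**Lemma 2.** *A connected subcomplex $Y$ of a model $X$ has $\beta(Y)\ge0$. If $Y$ is also initial, then $\tau(Y)\le\tau(X)$.*

*Proof.* Let $A(Y)$ be the $\mathbb F_2$-cycle space of the ordinary edges of $Y$, modulo the boundaries of the cycle cells of $Y$ (with mirrors omitted). The pivots show that these boundaries are linearly independent, so $\dim A(Y)=\beta(Y)$.

If $Y$ is initial, every nontrivial combination of the other cycle boundaries contains an edge outside $Y$. Hence $A(Y)\to A(X)$ is injective and $\beta(Y)\le\beta(X)$. The other terms of $\tau$ are clearly monotone. ∎

**Lemma 3 (replacement).** *Let $Y$ be a nonempty initial subcomplex of a model $X$. Suppose that the graph of $Y$ maps to the graph of a connected complex $Y'$ with independent cells. Then there is a model $X'$ with*
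$$\|X'\|-\|X\|=\|Y'\|-\|Y\|,\qquad \delta(X')-\delta(X)=\delta(Y')-\delta(Y),$$
$$\tau(X')-\tau(X)\le\tau(Y')-\tau(Y).$$

*Proof.* Replace the vertices, edges and cells of $Y$ by those of $Y'$, and attach everything else using the given map. The new graph is connected and receives a map from $X$, so it is full.

Edges outside $Y$ stay distinct and keep their kinds. Listing the cells of $Y'$ first therefore shows that the cells are independent.

All terms in the formulas change additively except $\min(H,1)$. This term decreases neither from $Y$ to $Y'$ nor from $X$ to $X'$. If it increases from $X$ to $X'$, it also increases from $Y$ to $Y'$. ∎

In particular, if $Y$ has an edge, we can *collapse* it. This means taking for $Y'$ a single vertex with one mirror for each label in $Y$, and no cells. Then
$$(\delta(Y'),\tau(Y'))=(\lambda(Y),1).\tag{1}$$
Here $Y$ need not be connected.

## 3. Unfolding and folding

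A model $X$ is *irreducible* if there is no model $X'$ with
$$\delta(X')\le\delta(X),\qquad \tau(X')\le\tau(X),\qquad \|X'\|<\|X\|.$$
**In this section, all cells of the given model are assumed to have size at least $2$.**

A cell is *pinched* if its map identifies exactly one pair of vertices and no edges.

**Lemma 4.** *Let $Y$ be a nonempty connected initial family in an irreducible model. Then $\delta(Y)<\lambda(Y)$. Moreover, $Y$ is none of the following:*

1. *a segment with its two mirrors identified;*
2. *two segments of the same type sharing one mirror;*
3. *two segments of the same type sharing both mirrors;*
4. *two embedded cells of the same type sharing exactly one vertex and no edge;*
5. *a pinched cell.*

*In cases 1–3 it is understood that there are no further identifications and that ordinary edges remain ordinary.*

*Proof.* Suppose $\delta(Y)\ge\lambda(Y)$. Either $Y$ has a mirror, or it has no segments and $\beta(Y)=\delta(Y)\geq 1$. In both cases $\tau(Y)\ge1$. By (1), collapsing $Y$ contradicts irreducibility.

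For the listed cases we use the following map. If $d'\mid d$, a segment of size $d$ folds like an accordion, in $d/d'$ layers, onto a segment of size $d'$. The edges between layers go to mirrors. The first mirror goes to the first mirror, and so does the last one if $d/d'$ is even.

In each case below we contradict either the first assertion or, by Lemma 3, irreducibility.

*Case 1.* If the depth is $j$, then $Y$ has $(\delta,\tau)=(1,j+2)$. The size is even, so $Y$ maps to a segment of depth $j+1$, which has the same invariants.

*Case 2.* If the depths are $i\le j$, then $(\delta,\tau)=(1,i+j+1)$, and $Y$ maps onto the member of depth $j$.

*Case 3.* Now $(\delta,\tau)=(1,i+j+2)$. If $i=j$, identify the two segments. If $i<j$, the longer segment has even size. The two mirrors then have the same label, so the shorter segment also has even size. Thus $Y$ maps to a segment of depth $j+1$.

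*Case 4.* If both cells are segments, then $\delta(Y)=2=\lambda(Y)$. Otherwise $Y$ consists of a cycle and a cell $C$, and has the same $\delta$ and $\tau$ as $C$. It retracts onto $C$, because $(st)^{m_{st}}$ labels a closed walk at every vertex of $C$.

*Case 5.* A pinched segment has $\delta=2=\lambda$. A pinched cycle has $(\delta,\tau)=(1,1)$, whether or not an edge between the identified vertices has become a mirror.

If these vertices are at even distance, map $Y$ to the graph with two vertices joined by an $s$-edge and a $t$-edge, with no cells. If they are at odd distance, a label-preserving reflection of the cycle exchanges them. Then $Y$ maps to the quotient, a segment of depth $0$. Both targets have $(\delta,\tau)=(1,1)$. ∎

A family of cells is *clean* if each member is embedded and members of the same type are disjoint. A complex is clean if the family of all its cells is. Every edge of an embedded cell is a pivot. In a clean family, distinct cells through a vertex use distinct pairs of edges there.

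A model is *spread* if ordinary edges of cells map to ordinary edges, and the map from the disjoint union of the cells identifies nothing except mirrors, together with their vertices. In a spread model every family of cells is initial. By cases 1–3 of Lemma 4, **an irreducible spread model is clean.**

**Lemma 5 (unfolding).** *For every model there is a spread model with the same abstract cells and the same $\delta$ and $\tau$.*

*Proof.* We use the following observation. Suppose $y$ and $y'$ are joined by a walk with trivial label that avoids certain edges. Then moving ends of those edges from $y$ to $y'$ preserves fullness.

Order the cells $C_1,\dots,C_N$, with pivots $\pi_i$ witnessing independence, and process them in reverse order. Each processed cell will have new ordinary edges and interior vertices, used by no other cell. Unprocessed cells will be unchanged.

Let $\gamma$ be the walk traced by the ordinary edges of $C_i$, from $x$ to $y$. For a cycle, choose a base vertex $x=y$.

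*Suppose $\pi_i$ is ordinary.* Add a new path $\gamma'$ from $x$ to $y$ reading the same word as $\gamma$. Reroute $C_i$ along $\gamma'$ and delete $\pi_i$, which lies in no other cell. Write $\gamma=\gamma_1\pi_i\gamma_2$. The walk $\gamma_1^{-1}\gamma'\gamma_2^{-1}$ replaces $\pi_i$, so the graph remains full.

*Suppose $\pi_i$ is a mirror,* say the one at the end $y$. Then it does not occur in $\gamma$. Attach at $x$ a new pendant path $\gamma'$ reading the same word as $\gamma$, with tip $y'$. Move $\pi_i$ to $y'$, together with the ends of those processed segments that end in $\pi_i$, and reroute $C_i$ along $\gamma'$. The observation applies with the walk $\gamma^{-1}\gamma'$. No unprocessed cell contains $\pi_i$.

After processing all cells, take each mirror used by a segment and attach at its vertex a pendant path reading $ss$, for some $s\in S$. Move the mirror, and the ends of the segments using it, to the tip. Similarly, move the base vertex of each cycle to the tip of its own pendant path.

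The result is spread, and its cells are independent. No step changes $E-V$ or $H$. ∎

A nonempty clean family is *thick* if every vertex of its union lies on at least two members. All degrees in its union are then at least $3$. The next lemma shows that thick families are the only obstruction to folding an irreducible model.

**Lemma 6 (folding).** *Let $X$ be a clean irreducible model with no thick initial family, and let $X'$ be obtained from $X$ by a fold. Then $X'$ is an irreducible model. If $X'$ has no thick initial family, then $X'$ is clean.*

*Proof.* Every nonempty initial family in $X$ has a vertex lying on only one member. The two edges of that member at this vertex lie in no other member, and one of them has a label different from that of the folded edges. Choose this edge as a pivot, remove the member, and repeat. These pivots survive the fold, so $X'$ is a model. It is irreducible because $\|X'\|=\|X\|$ and neither $\delta$ nor $\tau$ has increased.

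The cells of any one type are embedded and disjoint in $X$, so their union contains at most one of the two folded edges. The fold therefore identifies no edges of this union and at most one pair of its vertices.

Suppose that $X'$ has no thick initial family but is not clean. Choose a minimal initial family $\mathcal Y$ that is not clean. By the preceding paragraph, it contains a subfamily $\mathcal K$ of one type as in case 4 or 5 of Lemma 4. All other cells of that type are disjoint from $\mathcal K$. By Lemma 4, the family $\mathcal Z=\mathcal Y\setminus\mathcal K$ is nonempty.

Some member $C$ of $\mathcal Y$ has a pivot outside the other members. For any such $C$, the family $\mathcal Y\setminus\{C\}$ is initial, hence clean by minimality. So every such $C$ belongs to $\mathcal K$. It follows that $\mathcal Z$ is clean, and that every edge of a cell $D\in\mathcal Z$ lies in another member of $\mathcal Y$.

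At each vertex of $D$, at least one edge of $D$ lies outside $\mathcal K$, because $D$ either has a different type or is disjoint from $\mathcal K$. That edge lies in another member of $\mathcal Z$. Hence $\mathcal Z$ is thick.

If $\mathcal K=\{C\}$, then $\mathcal Z$ is initial, a contradiction. If $\mathcal K=\{C,C'\}$, then $\mathcal Z\cup\{C'\}$ is clean and initial. Either $C'$ has an edge outside $\mathcal Z$, in which case $\mathcal Z$ is initial, or $\mathcal Z\cup\{C'\}$ is itself thick. Both are contradictions. ∎

## 4. Proof of Theorem A

Let $n\ge4$, and let all exponents be at least $\mu=2^{n-2}+1$.

**Lemma 7.** *There is no connected, independent, thick family $Z$ with $\delta(Z)<\lambda(Z)$ and $\tau(Z)\le n-1$.*

*Proof.* Suppose $Z$ is such a family. All quantities below refer to $Z$. Let $J$ be the number of segments of positive depth, and put
$$R=2c+p-J,\qquad B=J+\beta+\delta-2,\qquad Q=\sum_v(\deg v-2).$$
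Since $Z$ is clean, its loops are exactly its mirrors. Since it is thick, all degrees are at least $3$. Therefore
$$V\le Q=2E-H-2V=R+B.\tag{2}$$
We have $\delta\le n-1$ and $J+\beta\le n-1$, so $B\le2n-4$.

A vertex of degree $q\ge3$ lies on at most
$$\binom{\min(q,n)}2\le(n-1)(q-2)$$
cells. By independence, some edge lies in only one cell. At an endpoint of that edge, the number of cells is strictly less than $(n-1)(q-2)$: if $q\le n$, some pair of edges is unused, and if $q>n$, the displayed inequality is strict. Summing over the vertices gives
$$\mu R\le\|Z\|<(n-1)Q,\qquad\text{hence}\qquad(\mu-n+1)Q<\mu B.\tag{3}$$

*Step 1: there are no cycles.* Otherwise $Q\ge V\ge2\mu$, and (3) gives $\mu-n+1<n-2$. This says $2^{n-2}<2n-4$, which is false.

So $Z$ consists of segments and has a mirror. Consequently
$$\beta+\sum\text{depth}\le n-2,\qquad B\le2n-5.\tag{4}$$
Now $R$ is the number of segments of depth $0$.

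*Step 2: $R\ge1$.* Suppose $R=0$. Then $J\ge2$. Let $j\ge1$ be the least depth, and put $u=n-2-j\ge0$. By (4),
$$\beta+J+2j-2\le\beta+Jj\le\beta+\sum\text{depth}\le n-2.$$
Hence $Q=B\le(n-2j)+(n-1)-2=2u+1$. A segment of depth $j$ has more than $2^u$ vertices, so
$$2^u+1\le V\le Q\le2u+1\le2^u+1.$$
Equality must hold throughout. Thus $\delta=n-1$, all depths equal $j$, every segment contains every vertex, and all degrees are $3$. Looking at one vertex gives $\lambda\le3\le\delta$, a contradiction.

*Step 3: $n=4$.* We now have $Q\ge V\ge\mu$. By (3) and (4),
$$\mu-n+1<B\le2n-5.$$
Thus $2^{n-2}<3n-7$, which forces $n=4$. It follows that
$$\mu=5,\quad B=3,\quad \delta=3,\quad \lambda=4,\quad J+\beta=2.$$
By (2) and (3), we have $5\le V\le Q=R+3\le7$, so $2\le R\le4$. The number of ordinary edges is
$$V-1+\beta\le R+4-J.\tag{5}$$

*Step 4: the case $n=4$ is impossible.* Segments of depth $0$ have at least five vertices. Any two of them therefore meet, and so have different types. Each has at least two ordinary edges with each of its two labels. Since $R\ge2$, there are at least six ordinary edges.

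Suppose $J\ge1$. By (4) and $J+\beta=2$, all positive depths equal $1$, so those segments have at least three vertices. Then $5R+3J\le\|Z\|<3(R+3)$ forces $R=2$. Now (5) allows only five ordinary edges, a contradiction.

So $J=0$, and each of the four labels occurs on at least two ordinary edges. By (5), we get $R=4$ and $V=Q=7$, with exactly two ordinary edges of each label. Hence all degrees are $3$ and all four segments have size $5$.

There are $20$ incidences between vertices and segments, and at most three at each vertex. So six vertices lie on three segments each. The types of three segments through a vertex of degree $3$ form a triangle in the complete graph on $S$. Four distinct types contain at most one triangle. These six vertices therefore lie on the same three segments, which have only five vertices each. This is a contradiction. ∎

*Proof of Theorem A.* Suppose $\operatorname{rank}W\le n-1$. By Lemma 1, there is a model $X$ with $\delta,\tau\le n-1$, and every such model has a cell. Choose one with $\|X\|$ least. It is irreducible.

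Every segment has depth at most $\tau-1\le n-2$, so all cells have size at least $2$. By Lemma 5 we may assume that $X$ is spread, and hence clean.

By Lemmas 2, 4 and 7, an irreducible model with $\tau\le n-1$ has no connected thick initial family. Passing to components, it has no thick initial family at all. By Lemma 6, every sequence of folds starting at $X$ therefore produces clean models.

A maximal sequence of folds ends in a graph with one vertex, in which no cell of size at least $2$ is embedded. This is a contradiction. ∎

## 5. Proof of Theorem B

Assume the hypothesis of Theorem B. Let $k=\operatorname{rank}W$ and put
$$\Psi=\nu\delta+\tau.$$
By Lemma 1, there are models with $\Psi\le(\nu+1)k$. Call one of them *minimal* if the pair $(\|X\|,\Psi(X))$ is lexicographically least among them. Minimal models exist, since $\delta\ge-\|X\|$ and $\tau\ge0$. They are irreducible.

We shall show that a minimal model has no cells. Lemma 1 then gives $(\nu+1)k\ge\nu n+1$, which is Theorem B.

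Forgetting a segment of depth $j$, while keeping the graph, decreases $\|X\|$ and changes $\Psi$ by $\nu-j$. So all depths in a minimal model are less than $\nu$. The hypothesis on the exponents now gives:

$(*)$ *Every cell of a minimal model has size at least $18$, or is a segment of odd size at least $9$.*

From now on, all cells satisfy $(*)$. For a subgraph $Y$ of the union of a clean family, put
$$f(Y)=4E+H-5V-6\lambda.$$
With $I=\sum_v\deg v=2E-H$, this reads $f=2I+3H-5V-6\lambda$.

Call a clean model *sparse* if $f(Y)<0$ for every nonempty subgraph $Y$ of the union of its cells.

**Lemma 8.** *Let $Y$ be a subgraph of the union of a clean family, and let $Z$ be the union of a subfamily. Suppose every vertex of $Z$ outside $Y$ lies on two members of that subfamily. Then $f(Y\cup Z)\ge f(Y)$. In particular, every thick family has $f\ge0$.*

*Proof.* Write $\Delta$ for the increase of a quantity from $Y$ to $Y\cup Z$. New vertices have degree at least $3$, so $\Delta I\ge3\Delta V$. Hence
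$$\Delta f\ge\tfrac13\Delta I+3\Delta H-6\Delta\lambda.$$
Consider the edges carrying a given new label. By $(*)$, they contribute either at least $18$ to $\Delta I$, or at least $9$ to $\Delta I$ and at least $1$ to $\Delta H$. So $\Delta f\ge0$.

For the last assertion, take $Y=\emptyset$. ∎

The next lemma bounds the number of cells without any bound on degrees or on $n$.

**Lemma 9.** *In a sparse model, let $Y$ be a connected subgraph of the union of the cells. If $Y$ has at least two edges and contains $N$ cells, then*
$$6N<\sum_{v\in Y}(\deg_Yv-1).$$

*Proof.* The right side is positive, so assume $N\ge1$. Replace $Y$ by the union of these $N$ cells. This does not increase the right side, and connectedness will not be needed again.

Give each ordinary edge $4$ tokens and each mirror $5$ tokens. Give each vertex $5$ slots and each label occurring in $Y$ $6$ slots. A token may be put in a slot belonging to an endpoint of its edge, or to the label of its edge.

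Sparsity implies Hall's condition, so all tokens can be put in distinct slots. Since $f(Y)<0$, some slot stays empty.

Count the pairs consisting of a cell and a token of one of its edges. By $(*)$, each cell has at least $4\cdot8+2\cdot5=42$ tokens. On the other hand:

- A slot of a label accounts for at most as many pairs as there are cells with that label. These bounds sum to $12N$.
- A slot of a vertex $v$ accounts for at most $\deg v-1$ pairs, since distinct cells containing a given edge at $v$ use distinct second edges at $v$.

The bound for each slot is positive, and some slot is empty. Therefore
$$42N<12N+5\sum_v(\deg v-1).\qquad∎$$

Minimality now improves sparsity by enough to survive a fold.

**Lemma 10.** *In a sparse minimal model, every subgraph $Y$ of the union of the cells that has at least one edge satisfies $f(Y)\le-6$.*

*Proof.* Suppose $f(Y)\ge-5$. A component with at most one edge has $4E+H-5V\le0$, so deleting it does not decrease $f$. Not all components are of this form, since otherwise $f(Y)\le-6\lambda\le-6$.

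We may therefore choose $Y$ maximal among the nonempty subgraphs of the union of the cells such that $f(Y)\ge-5$ and every component has at least two edges. Make $Y$ a subcomplex by including all the cells it contains, say $N$ of them.

We claim that $Y$ is initial. Otherwise there is a nonempty family $Z$ of cells, none contained in $Y$, in which every edge outside $Y$ lies in two members. Every vertex of $Z$ outside $Y$ then lies on two members. Lemma 8 gives $f(Y\cup Z)\ge-5$, contradicting maximality.

Let $Y$ have $b$ components. Applying Lemma 9 to each gives $6N\le2E-H-V-b$. Hence
$$6\big(\delta(Y)-\lambda(Y)\big)=6E-6V+6-6N-6\lambda\ \ge\ f(Y)+6+b\ \ge\ b+1.$$
Each component has $\beta\ge0$ by Lemma 2, so $\tau(Y)\ge\beta(Y)\ge1-b$.

Now collapse $Y$. This does not increase $\|X\|$. By Lemma 3, equation (1) and $\nu\ge6$, it changes $\Psi$ by at most
$$-\nu\big(\delta(Y)-\lambda(Y)\big)+1-\tau(Y)\le-(b+1)+b<0.$$
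This contradicts minimality. ∎

**Lemma 11.** *A fold of a sparse minimal model is a sparse minimal model.*

*Proof.* Let $X'$ be obtained from such a model $X$ by a fold. By Lemma 8, $X$ has no thick family. By Lemma 6, $X'$ is a model. It is minimal, since $\|X'\|=\|X\|$ and $\Psi(X')\le\Psi(X)$.

We claim that $f(Y')<0$ for every nonempty subgraph $Y'$ of the union of any clean family in $X'$. An isolated vertex contributes $-5$ to $f$, so we may assume there are none.

Lift each edge of $Y'$ to $X$ through a member of that family containing it. The member is embedded in both complexes, so the lift is an edge of the same kind. The lifts span a subgraph $Y$ with the same $E,H,\lambda$ as $Y'$ and at most one more vertex. By Lemma 10,
$$f(Y')\le f(Y)+5\le-1.$$

This proves the claim. By Lemma 8, $X'$ has no thick family, so it is clean by Lemma 6. The claim now says that it is sparse. ∎

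*Proof of Theorem B.* By Lemma 5, there is a spread minimal model $X$. It is irreducible, hence clean. We check that it is sparse. Let $Y$ be a nonempty subgraph of the union of its cells.

- Distinct mirrors of $Y$ lie at distinct end vertices of segments.
- In each cycle, $Y$ has at least as many vertices as edges.
- Consider a segment of size $d$. If $Y$ omits one of its ordinary edges, then $Y$ has at least as many of its interior vertices as of its ordinary edges. Otherwise $Y$ has all $d-1$ ordinary edges and all $d-2$ interior vertices, and $4(d-1)\le5(d-2)$ because $d\ge9$.

The vertex sets used here are disjoint, since $X$ is spread. Thus $4E+H\le5V$. If $Y$ has an edge, then $\lambda>0$, and otherwise $f(Y)=-5V$. In both cases $f(Y)<0$.

By Lemma 11, a maximal sequence of folds starting at $X$ ends in a clean model with one vertex. By $(*)$, this model has no cells. Hence $X$ has no cells, as required. ∎

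## 6. Examples and proof of Corollary D

The following construction combines copies of Weidmann's example (see [CW, §3]). Its case $a=n-2$ shows that Theorem A is sharp.

**Proposition 12.** *For all $a\ge1$ and $n\ge2$, there is a Coxeter group with $|S|=n$, all exponents finite and at least $2^a$, and rank at most $n-\lfloor(n-1)/(a+1)\rfloor$.*

*Proof.* Fix $s\in S$, and choose $\lfloor(n-1)/(a+1)\rfloor$ disjoint blocks $\{t,u_1,\dots,u_a\}$ in $S\setminus\{s\}$. For each block put $m_{st}=2^a$. Let all other exponents be $q=2^a+1$.

For one block, put
$$z_i=(st)^{2^{a-i}}\quad(0\le i\le a),$$
$$w_i=(u_is)^{(q-1)/2},\qquad g_i=z_iw_i\quad(1\le i\le a).$$
Then $w_iu_iw_i^{-1}=s$ and $z_isz_i^{-1}=z_{i-1}s$. Hence
$$g_iu_ig_i^{-1}=z_{i-1}s.$$

The subgroup $\langle s,g_1,\dots,g_a\rangle$ contains $z_0=1$. If it contains $z_{i-1}$, then it contains $u_i$, hence $w_i$, hence $z_i$. So it contains every $u_i$ and also $t=sz_a$. The $a+1$ generators of each block can therefore be replaced by $a$ elements. ∎

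*Proof of Corollary D.* We have $2^{a-1}<\mu\le2^a$. The upper bound is Proposition 12. The lower bound is Theorem B with $\nu=a-4$. ∎
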